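\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\def\p{\partial}
\def\cM{\mathcal{M}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Infinite Soft Theorems at Loop Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge invariance fixes a projection of tree amplitudes at every order in the momentum $q$ of a soft photon or graviton. We extend these infinite soft theorems to loop amplitudes of massive particles in four dimensions, where the expansion also contains logarithms. For photons we determine the projected amplitude at every power of $q$ and every power of the logarithm, including the terms without logarithms. The loop corrections sum to a gamma function times an exponential of one-loop integrals, and the soft factor at order $q^l$ is $(l+1)$-loop exact. The formula leaves out only a light-by-light contribution that begins at three loops and order $q^3$. For gravitons, and for photons with nothing left out, we determine the projection of the highest logarithm at each loop order, again at every power of $q$. The results allow arbitrary local interactions. A one-loop example shows that the projection is needed for the logarithms too.
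\end{abstract}

\maketitle

\section{Introduction}

The first few terms in the soft expansion of a photon or graviton amplitude are fixed by the amplitude without the soft particle~\cite{Low,Weinberg,CS}, as a consequence of on-shell gauge invariance~\cite{Bern}. Hamada and Shiu~\cite{HS} found that a projection of every higher term is fixed as well. Li, Lin and Zhang~\cite{LLZ} derived this from the ordinary Ward identity. At order $q^l$ their result reads
\begin{equation}
M_{n+1}^{(l)}=\sum_i \cS_i^{(l)}\big[M_n\big]+R^{(l)},
\label{eq:tree}
\end{equation}
where $\cS^{(l)}_i$ is an explicit differential operator. The homogeneous term $R^{(l)}$ is a gauge invariant polynomial in $q$, which the projection removes. These theorems generate the action of $w_{1+\infty}$ on hard particles~\cite{HP}, and they have recently been rederived and extended in soft-collinear effective theory~\cite{SCET}.

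Equation~\eqref{eq:tree} is a tree-level statement. In four dimensions an $L$-loop amplitude contains terms $\omega^l(\ln\omega)^a$ with $a\le L$, where $\omega$ is the soft energy. The $\omega^0\ln\omega$ term was found by Sahoo and Sen~\cite{SS} and shown to be universal in~\cite{KS}. In massive QED the whole of order $\omega^0$ is known to all loops~\cite{ESU,Engel}. Beyond this order, most work concerns the tower $\omega^l(\ln\omega)^{l+1}$. For photons its $l=1$ member was obtained in~\cite{Sahoo}, and its classical part is known for all $l$~\cite{KKSS}. For gravitons there are two different classical conjectures~\cite{ADH,KKMSS}, whose common higher multipoles have been reproduced from an iterative mechanism in the Einstein equations~\cite{Fontaine}. The full quantum towers have been conjectured or assumed~\cite{Sahoo,KS,BMS,CKP}. We know of no loop-level version of Eq.~\eqref{eq:tree} itself.

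In this letter we derive one, for massive hard particles. For photons we find
\begin{equation}
M_{n+1}^{(l)}=\sum_i \cS_i^{(l)}\Big[\Gamma(1+\gamma_i)\,e^{\gamma_E\gamma_i+\phi_i-\gamma_i\Lambda_i}\,M_n\Big]
+R_0^{(l)}+\sum_i\sum_{a\geq1}\Lambda_i^a\,R_{i,a}^{(l)} .
\label{eq:intro}
\end{equation}
Here $M_n$ and $M_{n+1}$ are the infrared finite parts of the all-loop amplitudes, $\Lambda_i$ is the logarithm of $p_i\cdot q$, and $\gamma_i$ and $\phi_i$ are explicit one-loop functions. Every $R$ is a homogeneous term of the same kind as at tree level. The tree-level projection therefore gives a soft theorem for every $l$, $a$ and $L$. When both $L\ge3$ and $l\ge3$, a gauge invariant class of light-by-light graphs has to be omitted.

For gravitons, and for photons with all graphs included, we derive the corresponding theorem for $a=L$, for all $l$ and $L$. The towers mentioned above are the edge $l=L-1$ of this family. We then compute a logarithmic homogeneous term, and discuss spin and higher dimensional operators.

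\section{Soft Theorem from Ward Identity and Infrared Factorization}

Consider $n$ stable scalars with masses $m_i>0$ and generic momenta $p_i$. All momenta and charges $e_i$ are outgoing, and the metric is mostly minus. The soft particle has momentum $q=\omega\hat q$ and spin $h=1$ or $2$. Its polarization is $\zeta^\mu$ or $\zeta^\mu\zeta^\nu$, with $\zeta^2=\zeta\cdot q=0$, and its coupling is $g_i=e_i$ or $g_i=\sqrt{8\pi G}$. We allow any local gauge invariant interactions in which the photon and graviton are the only massless fields. Transitions between species of equal mass are postponed to Sec.~\ref{sec:spin}.

We write $\cM$ for ultraviolet renormalized amplitudes in $4-2\epsilon$ dimensions, with masses, charges and $G$ defined on shell. Amplitudes include their momentum conserving delta function and are expanded in $q$ at fixed $p_i$. Order $l$ means $\omega^l$ up to logarithms. All statements hold order by order in $\omega$ and in the loop expansion.

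We use two standard inputs. The first is the exponentiation of infrared divergences~\cite{YFS,Weinberg,IRgrav},
\begin{equation}
\cM_n=e^{-W/2\epsilon}\big[M_n+O(\epsilon)\big],\qquad
\cM_{n+1}=e^{-(W+w)/2\epsilon}\big[M_{n+1}+O(\epsilon)\big],
\label{eq:IR}
\end{equation}
which defines finite amplitudes $M$ at the $\overline{\rm MS}$ scale $\mu$. With $z_{ij}=p_i\cdot p_j$, the exponents are
\begin{align}
W&=\sum_{i<j}\left[\frac{e_ie_j}{4\pi^2}z_{ij}-\frac{2G}{\pi}\Big(z_{ij}^2-\frac{m_i^2m_j^2}{2}\Big)\right]f_{ij}(z_{ij})
+\sum_i\left[\frac{e_i^2}{8\pi^2}-\frac{Gm_i^2}{2\pi}\right],\\
w&=-\frac{2G}{\pi}\sum_i p_i\cdot q\,\ln\frac{-p_i\cdot\hat q-i0}{m_i}.
\end{align}
The term $w$ comes from the gravitational interaction of the soft particle itself. Its collinear divergence and its dependence on $\ln\omega$ cancel by momentum conservation. The function $f_{ij}$ is defined by
\begin{equation}
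f^\epsilon_{ij}(z)=-\int_0^\infty\frac{dv}{Q}\Big(\frac{Q}{m_i^2}\Big)^{\epsilon}
=f_{ij}(z)+\epsilon\tilde f_{ij}(z)+O(\epsilon^2),\qquad
Q=m_i^2+m_j^2v^2-2zv-i0 .
\label{eq:f}
\end{equation}
For $z=-m_im_j\cosh\chi$ one has $f_{ij}=-\chi/(m_im_j\sinh\chi)$. We regard $W$ as a function of the $z_{ij}$ at fixed masses, and denote its change under $p_i\to p_i+k$ by
\begin{equation}
\gamma_i(k)=W(p_i+k)-W(p_i).
\label{eq:gamma}
\end{equation}

The second input is expansion by regions~\cite{regions}, in the form used for massive soft limits in~\cite{ESU,Engel}. It states that the expansion of an $L$-loop amplitude is a sum of regions, in which $r$ loop momenta are of order $\omega$ and the other $L-r$ are hard. In each region the integrand is Taylor expanded and integrated over all momenta, and scaleless integrals vanish. For a finite quantity, the limit $\epsilon\to0$ of the sum may be taken at each order in $\omega$. This method has no general mathematical proof in Minkowski kinematics, and we take it as given.

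Contracting the hard lines of a region leaves a reduced graph. It has one main vertex, $n$ nearly on-shell massive lines leaving that vertex, and soft massless lines. Its vertices are polynomial in the soft momenta at each order, so each term scales as an integer power of $\omega$ times $\omega^{-2\epsilon r}$.

In the region $r=0$, which we call $H$, the soft particle is emitted from the main vertex or from one massive line. On the pole $p_i\cdot q=0$ the emission vertex is on shell and is fixed by $g_i$. The main vertex is then equal to $\cM_n$, because the soft regions of $\cM_n$ are scaleless. Hence, to all loops,
\begin{equation}
H=\sum_i g_i\frac{(\zeta\cdot p_i)^h}{p_i\cdot q}\,\cM_n(p_i+q)+\text{polynomials in }q .
\label{eq:H}
\end{equation}
Any smooth continuation of $\cM_n$ off the mass shell may be used, since a different choice changes only the polynomials.

We will need the Ward identity argument of~\cite{LLZ} for a general numerator. For a function $B(k)$, let $\p=\p/\p k$ and
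\begin{equation}
\cJ_i=(\zeta\cdot p_i)\,q\cdot\p-(q\cdot p_i)\,\zeta\cdot\p ,
\end{equation}
and define
\begin{equation}
\cS_i^{(l)}[B]=\frac{g_i}{(l+1)!\;p_i\cdot q}\times
\begin{cases}
(\zeta\cdot p_i)^{h-l-1}\cJ_i^{\,l+1}B\,\big|_{k=0}, & -1\le l<h-1,\\[3pt]
\cJ_i^{\,h}\,(q\cdot\p)^{l+1-h}B\,\big|_{k=0}, & l\ge h-1 .
\end{cases}
\end{equation}
For $B=M_n(p_i+k)$ these are the operators of~\cite{LLZ}. Since $\cJ_i$ is unchanged by $\zeta\to\zeta+cq$, the second line is gauge invariant for any $B$. For the first line, $\sum_i\cS_i^{(l)}[B_i]$ is gauge invariant in the following cases:
\begin{itemize}
\item for $h=1$, if $\sum_ie_iB_i(0)=0$;
\item for $h=2$, if $B_i(k)=B(p_i+k)$, with $B$ Lorentz invariant and proportional to $\delta(\sum_jp_j)$.
\end{itemize}
Moreover, $\cJ_i$ equals $(\zeta\cdot p_i)\,q\cdot\p$ up to a multiple of $p_i\cdot q$. In these cases, any gauge invariant series $A$ therefore obeys
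\begin{equation}
A=\sum_ig_i\frac{(\zeta\cdot p_i)^h}{p_i\cdot q}B_i(q)+\text{polynomials}
\quad\Longrightarrow\quad
A^{(l)}=\sum_i\cS_i^{(l)}[B_i]+R^{(l)},
\label{eq:ward}
\end{equation}
where $R^{(l)}$ is a homogeneous term, meaning a gauge invariant polynomial of degree $l$ in $q$.

In~\cite{LLZ}, $R^{(l)}$ is removed by taking $l$ derivatives and contracting with a totally symmetric tensor. It can also be removed on the real celestial sphere. Write $q=\lambda\tilde\lambda$ and take helicity $+h$. The only possible pole of $R^{(l)}$ involves the reference spinor in $\zeta$, and gauge invariance forbids it. So $R^{(l)}$ is a polynomial of degree $l-h$ in $\lambda$ and $l+h$ in $\tilde\lambda$, and the two degrees are exchanged for helicity $-h$. It vanishes for $l<h$, and it contains only spin-weighted harmonics with angular momentum at most $l$. We write $\Pi_l$ for the projection onto the higher harmonics, so that $\Pi_lR^{(l)}=0$.

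\subsection{Photon Soft Theorem}

Here we set $G=0$ and work in Feynman gauge. In a reduced graph the emitted photon can be attached to the main vertex, to a massive line, or to a vertex joining only photons. We set the last case aside for the moment. In the first case $q$ enters no soft propagator, so the graph is scaleless unless $r=0$.

Suppose that the photon is attached to line $i$. Route $q$ along this line to the main vertex, and put
\begin{equation}
x=2p_i\cdot q,\qquad P=p_i+q,\qquad \Lambda_i=\ln\frac{-2p_i\cdot q-i0}{m_i\mu}.
\end{equation}
The only denominators containing $q$ are $x+2P\cdot K+K^2+i0$, where $K$ is a sum of virtual soft momenta. After expansion they become powers of $x+2p_i\cdot K+i0$. All other dependence on $q$ is polynomial and can be taken outside the integrals. Rescaling the virtual momenta by $|x|$ shows that each integral is proportional to $x^Ne^{-2\epsilon r\Lambda_i}$ for an integer $N$. The branch is fixed by analyticity for ${\rm Im}\,x>0$.

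Expanding $q\cdot K$ out of a denominator does not change $N$, so we may find $N$ using the denominators $x+2P\cdot K$. Let a vertex $v$ have $b_v$ virtual photon ends and $d_v$ powers of virtual momenta or of $x$. Let there be $I$ virtual photons, $V_m$ vertices on massive lines and $V_\gamma$ pure photon vertices. Then there are $V_m$ massive propagators, $r=I-V_\gamma$, and $2I=\sum_vb_v$. This gives
\begin{align}
N&=4r-2I-V_m+\sum_vd_v\nonumber\\
&=(b_0+d_0)+\sum_{v\text{ on a line}}(b_v+d_v-1)+\sum_{v\text{ pure photon}}(b_v+d_v-4),
\label{eq:count}
\end{align}
where $0$ labels the main vertex.

The emission vertex contributes at least $-1$, with equality only for $b_v=d_v=0$. Any other vertex on a line contributes at least $0$, with equality only for $b_v=1$ and $d_v=0$. Here we use that two-point insertions have $d_v\geq2$ in the on-shell scheme. Pure photon vertices contribute at least $2$, because they are built from field strengths and the renormalized vacuum polarization has $d_v\ge4$. Thus $N\geq-1$, and
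\begin{equation}
\cM_{n+1}=\sum_i\sum_{r\geq0}e^{-2\epsilon r\Lambda_i}\,\frac{T_{i,r}(q)}{p_i\cdot q},
\label{eq:structure}
\end{equation}
where each $T_{i,r}$ is a power series in $q$. At any loop order, each term contains the logarithm of only one leg and at most a simple pole.

Return now to emission from a pure photon vertex. Counting $q$ among the $d_v$, Eq.~\eqref{eq:count} gives the order in $\omega$ of such a region. We assume Furry's theorem, so the emission vertex has $b_v\geq3$ and $d_v\geq4$, and hence $l\ge3$. Apart from scaleless tadpoles the region has at least two soft loops. The vertex itself costs a third loop, if an explicit $F^4$ coupling is counted as one loop. So Eq.~\eqref{eq:structure} holds for the complete amplitude when $L\le2$ or $l\le2$.

For general $L$ and $l$, call a Feynman graph \emph{light-by-light} if deleting its virtual photons disconnects the emitted photon from every hard leg. These graphs contain all the regions just described. Their sum is gauge invariant, because the disconnected pieces add up to transverse photon vertex functions. For the same reason they do not contribute to the charge in the emission vertex. The amplitude without them is therefore gauge invariant and obeys Eq.~\eqref{eq:structure} for all $L$ and $l$.

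Next we compute $T_{i,r}$ up to multiples of $p_i\cdot q$. Only graphs with $N=-1$ are needed, and we may set
\begin{equation}
P^2=P\cdot p_i=m_i^2
\label{eq:onpole}
\end{equation}
while keeping $x$ in the denominators. By Eq.~\eqref{eq:count}, the main vertex is $\cM_n(p_i+q)$ and the emission vertex is $-2ie_i\,\zeta\cdot p_i$. Every virtual photon propagates freely between two zero-momentum vertices, which the Ward identity fixes to be eikonal.

Write each massive propagator with a Schwinger parameter, for example
\begin{equation}
\frac{i}{x+2P\cdot K+i0}=\int_0^\infty ds\,e^{is(x+2P\cdot K+i0)}.
\end{equation}
From now on, let $s$ be the sum of the parameters between the main vertex and the emission vertex. The sum over all attachments of virtual photons builds Wilson lines $\exp(-ie_j\int A\cdot dy)$. For $j\neq i$ the line is the ray $up_j$ with $u\geq0$. Line $i$ is
\begin{equation}
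y(\tau)=\tau P\quad(0\le\tau\le2s),\qquad y(\tau)=2sP+(\tau-2s)p_i\quad(\tau\ge2s).
\end{equation}
A similar configuration describes soft corrections to a charged resonance~\cite{resonance}. The photon field is Gaussian, so the expectation value of the lines is $e^{E_i(s)}$, where $E_i$ is the one-photon exchange. Up to multiples of $p_i\cdot q$ in the numerators,
\begin{equation}
\sum_re^{-2\epsilon r\Lambda_i}\frac{T_{i,r}}{p_i\cdot q}
=2e_i\,\zeta\cdot p_i\;\cM_n(p_i+q)\,(-i)\int_0^\infty ds\,e^{is(x+i0)+E_i(s)} .
\label{eq:wilson}
\end{equation}

The exchange between two different lines is $e_ie_j\iint dy\cdot dy'\,\Delta(y-y')$, with
\begin{equation}
\Delta(y)=\frac{c_\epsilon}{4\pi^2}\Big(\frac{\mu^2}{4}\Big)^{\epsilon}(-y^2+i0)^{\epsilon-1},\qquad
c_\epsilon=e^{\gamma_E\epsilon}\,\Gamma(1-\epsilon).
\end{equation}
Exchanges that do not involve line $i$ are scaleless. So is the exchange of line $i$ with itself. Indeed, Eq.~\eqref{eq:onpole} gives $[y(\tau)-y(\tau')]^2=m_i^2(\tau-\tau')^2$ and $\dot y(\tau)\cdot\dot y(\tau')=m_i^2$, exactly as for a straight ray.

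For the exchange between $i$ and $j$, substitute $u=\tau v$ and use Eq.~\eqref{eq:f}:
\begin{equation}
\int_0^\infty du\,\Delta\big(y(\tau)-up_j\big)
=\frac{c_\epsilon}{4\pi^2\tau}\Big(\frac{i\mu m_i\tau}{2}\Big)^{2\epsilon}f^\epsilon_{ij}\Big(\frac{y(\tau)\cdot p_j}{\tau}\Big).
\end{equation}
Abbreviate $z=p_i\cdot p_j$ and $z'=z+q\cdot p_j$. For $\tau<2s$, both $\dot y\cdot p_j$ and the argument of $f_{ij}^\epsilon$ equal $z'$. For $\tau>2s$ we have $\dot y\cdot p_j=z$, and the argument is $z+\xi(z'-z)$ with $\xi=2s/\tau$. Integrating over the two ranges by analytic continuation in $\epsilon$ gives
\begin{equation}
E_i(s)=c_\epsilon(i\mu m_is)^{2\epsilon}\sum_{j\ne i}\frac{e_ie_j}{4\pi^2}
\left[\frac{z'f^\epsilon_{ij}(z')-zf^\epsilon_{ij}(z)}{2\epsilon}
+z\int_0^1d\xi\,\frac{f^\epsilon_{ij}\big(z+\xi(z'-z)\big)-f^\epsilon_{ij}(z)}{\xi^{1+2\epsilon}}\right].
\end{equation}
Since $c_\epsilon=1+2\gamma_E\epsilon+O(\epsilon^2)$, this is
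\begin{equation}
E_i(s)=\frac{\gamma_i(q)}{2\epsilon}+\gamma_i(q)\big[\ln(i\mu m_is)+\gamma_E\big]+\phi_i(q)+O(\epsilon).
\label{eq:E}
\end{equation}
The two functions, written for a general shift $k$ with $z'=z+k\cdot p_j$, are
\begin{align}
\gamma_i(k)&=\sum_{j\ne i}\frac{e_ie_j}{4\pi^2}\big[z'f_{ij}(z')-zf_{ij}(z)\big],\\
\phi_i(k)&=\sum_{j\ne i}\frac{e_ie_j}{4\pi^2}\left[\frac{z'\tilde f_{ij}(z')-z\tilde f_{ij}(z)}{2}
+z\int_0^1\frac{d\xi}{\xi}\Big(f_{ij}\big(z+\xi(z'-z)\big)-f_{ij}(z)\Big)\right].
\end{align}
The first is the function already defined in Eq.~\eqref{eq:gamma}.

Now multiply Eq.~\eqref{eq:wilson} by $e^{W/2\epsilon}$. Together with the divergence of $\cM_n(p_i+q)$ this gives $e^{-\gamma_i/2\epsilon}$, which cancels the pole of Eq.~\eqref{eq:E} at every loop order. The remaining integral is
\begin{equation}
-i\int_0^\infty ds\,e^{is(x+i0)}(i\mu m_is)^{\gamma_i}=\frac{\Gamma(1+\gamma_i)}{x}\,e^{-\gamma_i\Lambda_i}.
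\end{equation}
The $\epsilon^0$ term of the subtracted Eq.~\eqref{eq:structure} is therefore
\begin{equation}
M_{n+1}=\sum_ie_i\frac{\zeta\cdot p_i}{p_i\cdot q}\,D_i(q)\,M_n(p_i+q)+\sum_i\sum_{a\geq0}\Lambda_i^a\times(\text{polynomials in }q),
\label{eq:poles}
\end{equation}
where
\begin{equation}
D_i(k)=\Gamma\big(1+\gamma_i(k)\big)\exp\big[\gamma_E\gamma_i(k)+\phi_i(k)-\gamma_i(k)\Lambda_i\big].
\label{eq:D}
\end{equation}
In this definition $\Lambda_i$ is independent of $k$.

It remains to impose the Ward identity. The functions $1$ and $\Lambda_i^a$ with $a\geq1$ are linearly independent over rational functions of $q$.\footnote{Continue a linear relation around $p_i\cdot q=0$ in complex null $q$. Each turn shifts $\Lambda_i$ by $2\pi i$ and leaves the other logarithms unchanged. The result is a polynomial in the number of turns that vanishes identically, so the coefficient of each $\Lambda_i^a$ vanishes. If the coefficients contain derivatives of the delta function, apply the argument to the highest derivative first and then descend.} The coefficient of each in Eq.~\eqref{eq:poles} is thus gauge invariant by itself. Because $D_i(0)=1$, the coefficient of $\Lambda_i^a$ has $B_i(0)=0$, while the term without logarithms has $\sum_ie_iB_i(0)=M_n\sum_ie_i=0$. Equation~\eqref{eq:ward} applies to all of them, and we obtain the all-loop infinite soft photon theorem
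\begin{equation}
\boxed{\;M_{n+1}^{(l)}=\sum_i\cS_i^{(l)}\big[D_i(k)\,M_n(p_i+k)\big]+R_0^{(l)}+\sum_i\sum_{a\geq1}\Lambda_i^a\,R^{(l)}_{i,a}\;}
\label{eq:photon}
\end{equation}
for every $l\ge-1$. Applying $\Pi_l$, or the projection of~\cite{LLZ}, to the coefficient of each power of $\Lambda_i$ removes every $R$. The theorem holds for the complete amplitude if $L\le2$ or $l\le2$. It holds for all $L$ and $l$ if light-by-light graphs are omitted.

Both $\gamma_i$ and $\phi_i$ are one-loop functions that vanish at $k=0$, and $\cS_i^{(l)}$ contains $l+1$ derivatives. The operator that acts on the all-loop $M_n$ at order $l$ is therefore $(l+1)$-loop exact. For example, order $l=1$ needs only
\begin{equation}
D_i=1+(\phi_i-\gamma_i\Lambda_i)+\tfrac12(\phi_i-\gamma_i\Lambda_i)^2+\frac{\pi^2}{12}\gamma_i^2+O(k^3).
\end{equation}

Known results provide checks. For $l\le0$ there are no homogeneous terms, and we recover the absence of corrections at $l=-1$~\cite{YFS} and the one-loop exactness at $l=0$~\cite{Engel}. The coefficient of $M_n\ln\omega$ at $l=0$ is
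\begin{equation}
-\sum_{i\neq j}\frac{e_i^2e_j}{4\pi^2}\,\frac{d(zf_{ij})}{dz}\bigg|_{z_{ij}}\left[\frac{\zeta\cdot p_i}{q\cdot p_i}\,q\cdot p_j-\zeta\cdot p_j\right].
\end{equation}
Its real and imaginary parts agree with the Sahoo--Sen factor, as given in Eq.~(2.4) of~\cite{BMS}. For any $l\geq0$, the coefficient of $M_n(\ln\omega)^{l+1}$ in the first term of Eq.~\eqref{eq:photon} is
\begin{equation}
\frac{(-1)^{l+1}}{(l+1)!}\sum_i\frac{e_i}{p_i\cdot q}\,(\cJ_i\gamma_i)\,(q\cdot\p\gamma_i)^{l}\Big|_{k=0}.
\end{equation}
At high energy $d(zf_{ij})/dz\to1/z$, and this becomes the tower proposed in Eq.~(2.6) of~\cite{BMS}.

\subsection{Graviton}

A graviton can be emitted from a virtual soft graviton, so Eq.~\eqref{eq:structure} does not hold in gravity. The highest logarithm can nevertheless be found from the hard region alone. We use the cancellation of poles between regions, a familiar way to obtain leading logarithms~\cite{consistency}. The argument keeps all graphs. It applies to $h=1$ as well as $h=2$, with both forces present.

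Let $t=\ln(\omega/\mu)$. At order $l$ and $L$ loops, the subtracted amplitude $e^{(W+w)/2\epsilon}\cM_{n+1}$ equals $\omega^l$ times
\begin{equation}
F(t,\epsilon)=\sum_{r=0}^LC_r(\epsilon)\,e^{-2\epsilon rt}.
\end{equation}
Since $W+w$ is polynomial in $\omega$, the coefficient $C_0$ comes from $e^{(W+w)/2\epsilon}H$. Rewrite $F$ as
\begin{equation}
F=\sum_{a=0}^LF_a(\epsilon)\,U^a,\qquad U=\frac{1-e^{-2\epsilon t}}{2\epsilon}.
\end{equation}
By Eq.~\eqref{eq:IR}, $F$ is finite as $\epsilon\to0$ for every $t$. Evaluate it at $L+1$ distinct values of $t$. The resulting Vandermonde matrix in $U$ stays invertible at $\epsilon=0$, where $U=t$, so every $F_a$ is finite. On the other hand, $C_0$ is the value of the polynomial at $U=1/2\epsilon$. It follows that $C_0$ has a pole of order at most $L$, and that the coefficient of $t^L$ in the finite amplitude is
\begin{equation}
F_L(0)=\lim_{\epsilon\to0}\,(2\epsilon)^LC_0(\epsilon).
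\label{eq:LP}
\end{equation}

Let $M^{\rm LL}_{n+1}$ be the sum over $L$ of the $t^L$ terms at $L$ loops. Let $\mathcal P$ be the operation that keeps the $\epsilon^{-L}$ term at $L$ loops and replaces $1/2\epsilon$ by $t$. This operation is multiplicative on series whose $L$-loop terms have poles of order at most $L$. We have just shown that $e^{(W+w)/2\epsilon}H$ is such a series, so $H$ is one too. Equation~\eqref{eq:LP} then says
\begin{equation}
M^{\rm LL}_{n+1}=\mathcal P\big[e^{(W+w)/2\epsilon}H\big]=e^{t(W+w)}\,\mathcal PH .
\end{equation}

The series $H$ is gauge invariant, since different $r$ give different non-integer powers of $\omega$. Hence $\mathcal PH$ is gauge invariant. From Eqs.~\eqref{eq:IR} and~\eqref{eq:H},
\begin{equation}
\mathcal PH=\sum_ig_i\frac{(\zeta\cdot p_i)^h}{p_i\cdot q}\,\big(e^{-tW}M_n^{\rm tree}\big)(p_i+q)+\text{polynomials in }q .
\end{equation}
The function $e^{-tW}M_n^{\rm tree}$ is Lorentz invariant and conserves momentum and charge, so Eq.~\eqref{eq:ward} applies. The factor $e^{tW}$ is independent of $q$ and takes homogeneous terms to homogeneous terms. We conclude that
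\begin{equation}
\boxed{\;\Big[\Big(\frac{\omega}{\mu}\Big)^{-w}M_{n+1}^{\rm LL}\Big]^{(l)}
=\sum_i\cS_i^{(l)}\Big[\Big(\frac{\omega}{\mu}\Big)^{-\gamma_i(k)}M_n^{\rm tree}(p_i+k)\Big]+R^{(l)}\;}
\label{eq:graviton}
\end{equation}
for all $l\geq-1$ and at all loop orders. The $L$-loop part of $R^{(l)}$ is $t^L$ times a homogeneous term, and $\Pi_l$ removes it. For $h=1$ and $G=0$ this agrees with the highest logarithms of Eq.~\eqref{eq:photon}, which were found by computing the soft regions directly. It also shows that light-by-light graphs do not change their projection.

For gravitons $R^{(l)}=0$ when $l\le1$, so these orders need no projection. Define $X_i=w\,\zeta\cdot p_i-(\cJ_i\gamma_i)$. Since $w$ is of order $\omega$, expanding Eq.~\eqref{eq:graviton} gives
\begin{align}
M_{n+1}^{{\rm LL}\,(0)}&=\sum_ig_i\frac{\zeta\cdot p_i}{p_i\cdot q}\big[\cJ_i+tX_i\big]M_n^{\rm tree}(p_i+k)\Big|_{k=0},\\
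M_{n+1}^{{\rm LL}\,(1)}&=\sum_i\frac{g_i}{2\,p_i\cdot q}\Big[\cJ_i^2+t\big(2X_i\cJ_i-(\cJ_i^2\gamma_i)\big)+t^2X_i^2\Big]M_n^{\rm tree}(p_i+k)\Big|_{k=0}.
\end{align}
The first line contains the one-loop logarithm studied in~\cite{SS,KS}. The second gives the complete one-loop $\omega\ln\omega$ term and the complete two-loop $\omega\ln^2\omega$ term, which were the subject of conjectures in~\cite{Sahoo,KS}.

At $L\geq2$ loops, the first term on the right of Eq.~\eqref{eq:graviton} begins at order $l=L-1$, where it equals
\begin{equation}
\frac{(-t)^L}{L!}\sum_i\frac{g_i}{p_i\cdot q}\,(\cJ_i\gamma_i)^2\,(q\cdot\p\gamma_i)^{L-2}\Big|_{k=0}\,M_n^{\rm tree}.
\end{equation}
Its projection is the counterpart, for quantum amplitudes, of the multipole sector of the classical waveform considered in~\cite{Fontaine}. Equation~\eqref{eq:graviton} also fixes the projection at every higher power of $\omega$.

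\section{Example of a Logarithmic Homogeneous Term}

One might hope that long-range forces fix the logarithms completely, so that homogeneous terms occur only without logarithms. This already fails at one loop and order $q^2$.

Take $G=0$, and let the hard process be a contact interaction of $n$ distinct scalars. Let particle $i$ be neutral, with field $\varphi$ and the coupling
\begin{equation}
\delta\mathcal L=\frac{\beta}{4}\,\varphi^*\varphi\,F_{\mu\nu}F^{\mu\nu}.
\end{equation}
This does not change $M_n^{\rm tree}$. At one loop, $\Lambda_i$ arises when the real photon leaves this vertex and the second photon is virtual. By Eq.~\eqref{eq:count}, the lowest order comes from attaching the virtual photon to an eikonal vertex on a charged line $j$. In the representation used above,
\begin{equation}
\delta\cM_{n+1}=M_n^{\rm tree}\,\frac{i\beta}{2}\int_0^\infty ds\,e^{is(x+i0)}\;
i(q_\mu\zeta_\nu-q_\nu\zeta_\mu)\,\big\langle F^{\mu\nu}(2sp_i)\big\rangle .
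\end{equation}
The field of the charged lines is $\langle A^\mu(y)\rangle=i\sum_je_jp_j^\mu\int_0^\infty du\,\Delta(y-up_j)$. Up to a factor $1+O(\epsilon)$ in each term, independent of $s$, it gives
\begin{equation}
\big\langle F^{\mu\nu}(2sp_i)\big\rangle=\frac{i\,(i\mu m_is)^{2\epsilon}}{8\pi^2s^2}\sum_je_jK_{ij}\,(p_i^\mu p_j^\nu-p_i^\nu p_j^\mu),\qquad
K_{ij}=\int_0^\infty\frac{dv}{Q^2}\bigg|_{z=z_{ij}} .
\end{equation}
The $s$ integral equals $-ix\,\Gamma(2\epsilon-1)\,e^{-2\epsilon\Lambda_i}$, whose logarithmic part is $-ix\Lambda_i$. Hence, at one loop,
\begin{equation}
R^{(2)}_{i,1}=-\frac{\beta}{4\pi^2}\,(p_i\cdot q)\sum_je_jK_{ij}\big[(q\cdot p_i)(\zeta\cdot p_j)-(q\cdot p_j)(\zeta\cdot p_i)\big]M_n^{\rm tree}.
\end{equation}
This is a gauge invariant polynomial, as Eq.~\eqref{eq:photon} requires, and it is nonzero for generic momenta. It depends on $\beta$, while $M_n^{\rm tree}$ does not. The projection therefore cannot be dropped, even for the highest logarithm.

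\section{Effect of Spin and Higher Dimensional Operators}
\label{sec:spin}

The derivations above already allow arbitrary local operators. For a massive scalar no such operator changes the on-shell three-point vertex. These operators therefore enter Eqs.~\eqref{eq:photon} and~\eqref{eq:graviton} only through $M_n$ and the homogeneous terms.

Now let particle $i$ have spin, or let it be degenerate with other species. Label the intermediate states by $\sigma$. The pole term in Eq.~\eqref{eq:H} becomes
\begin{equation}
\frac{1}{2p_i\cdot q}\sum_\sigma A_3(p_i,q;\sigma)\,\cM_n(p_i+q,\sigma),
\label{eq:spin}
\end{equation}
where $A_3$ is the on-shell three-point amplitude. Higher dimensional operators contribute to its multipole moments, which we treat as finite parameters defined on shell.

The counting~\eqref{eq:count} is unchanged once the regular parts of the massive propagators are absorbed in the vertices. The zero-momentum vertex and the exponent $W$ are proportional to the identity in $\sigma$~\cite{Weinberg}. The Wilson line calculation thus multiplies the finite part of Eq.~\eqref{eq:spin} by the same function $D_i$. Likewise, the leading pole argument multiplies its tree-level value by $(\omega/\mu)^{-\gamma_i}$. Two gauge invariant expressions with the same pole terms differ by a homogeneous term. Both theorems therefore extend to massive particles of any spin, with $A_3$ as the only additional input.

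For example, take an outgoing Dirac fermion with anomalous magnetic moment $F_2$, and write $M_n=\bar u(p_i)\mathcal A(p_i)$. Let $\Sigma=\zeta_\mu q_\nu\gamma^\mu\gamma^\nu$. The emission vertex is proportional to $\zeta_\mu\gamma^\mu+F_2\Sigma/2m_i$. Using the Dirac equation and $q^2=0$, the contribution of this leg to Eq.~\eqref{eq:photon}, summed over $l$, becomes
\begin{equation}
\sum_l\cS_i^{(l)}\big[D_i(k)\,\bar u(p_i)\mathcal A(p_i+k)\big]
+\frac{e_iD_i(q)}{2p_i\cdot q}\,\bar u(p_i)\,\Sigma\left[1+F_2\,\frac{p_{i\mu}\gamma^\mu+m_i}{2m_i}\right]\mathcal A(p_i+q).
\end{equation}
The second term is gauge invariant by itself.

\section{Conclusion and Discussion}

We have extended the infinite soft theorems of~\cite{HS,LLZ} to loop amplitudes of massive particles, using infrared exponentiation and expansion by regions. For photons, the Ward identity acts separately on each power of each logarithm, and the long-range corrections to the projected amplitude are all contained in the factor~\eqref{eq:D}. The absence of corrections to the leading soft factor and the one-loop exactness of the subleading one are the first two cases of $(l+1)$-loop exactness at order $l$. For gravitons, the highest logarithms follow from conjugating the tree-level operators by $\omega^W$ and multiplying by $\omega^w$.

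Three cases remain open. The first is the light-by-light contribution to the lower photon logarithms, and the second is the lower logarithms in gravity. In both, a soft integral depends on several of the $p_i\cdot q$ at once, so the structure~\eqref{eq:structure} is lost. The third is that of massless hard particles, which bring collinear regions with a different scaling in $\omega$. Our results also concern time-ordered amplitudes of fixed multiplicity, and they do not decide between the classical conjectures of~\cite{ADH,KKMSS}, which differ only in the low multipoles~\cite{Fontaine}.

It would be interesting to know whether the factor $D_i$ has an interpretation in terms of asymptotic charges, as the tree-level operators do.

\end{document}
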